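\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Large Solutions of the 2D Anisotropic Navier--Stokes Equations on $\R^2$:\\ Stability for Fractional Horizontal Dissipation and Polynomial Growth for Horizontal Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the horizontal dissipation $\Lambda_1^{2s}$, $0\le s\le1$, keeps all smooth localized solutions of the 2D Navier--Stokes equations on $\R^2$ bounded in Sobolev spaces. We prove that it does so exactly when $s<1$. In that range every such solution, whatever its size, tends to zero in every $H^k$. For $s\le\frac34$ the uniform bound needs no localization. For ordinary horizontal viscosity, $s=1$, the Sobolev norms of localized solutions grow at most polynomially, and polynomial growth does occur. For a class of compactly supported vortex pairs, the velocity on the symmetry axis approaches a Burgers diffusion wave, whose rarefaction presses the vorticity against the axis. We find the exact exponent of the vorticity gradient on the axis. At every positive Reynolds number the high Sobolev norms of these solutions diverge, and for one-signed pairs above a critical Reynolds number so does $\|\nabla\omega(t)\|_{L^2}$.

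\medskip
\noindent\textbf{Keywords:} 2D anisotropic Navier--Stokes equations; Horizontal dissipation; Large data; Growth of Sobolev norms; Burgers diffusion wave.

\smallskip
\noindent\textbf{Mathematics Subject Classification (2020):} 35Q30; 35B35; 35B40; 76D05.
\end{abstract}

\section{Introduction}

We consider the incompressible Navier--Stokes equations in the plane with dissipation in the $x_1$ variable alone,
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nu\Lambda_1^{2s}u=-\nabla p,\qquad x\in\R^2,\ t>0,\\
&\nabla\cdot u=0,\qquad u|_{t=0}=u_0 .
\end{aligned}
\right.
\end{equation}
Here $\nu>0$, $0\le s\le1$, and $\Lambda_1^{2s}$ is the Fourier multiplier $|\xi_1|^{2s}$. The case $s=1$ is ordinary horizontal viscosity, $-\nu\partial_1^2u$. The vorticity $\omega=\partial_1u_2-\partial_2u_1$ solves
\begin{equation}\label{vort}
\partial_t\omega+u\cdot\nabla\omega+\nu\Lambda_1^{2s}\omega=0 .
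\end{equation}
Every divergence-free $u_0\in H^k(\R^2)$, $k\ge3$, launches a unique solution in $C([0,\infty);H^k)$. The proof for the Euler equations \cite[Chapter 3]{MB} applies, because the dissipation has a favorable sign in each energy estimate and respects the maximum principle for $\omega$. The issue is the size of this solution at large times.

The two neighboring models behave in opposite ways. With full viscosity, finite-energy solutions return to rest \cite{Sch}. Without viscosity, $\nabla\omega$ can be unbounded. In a disk it can grow double exponentially \cite{KS}. In the plane, compactly supported vortex pairs produce linear and superlinear growth \cite{CJ,JYZ,dPMW}, and faster rates are known for data without compact support \cite{CZ,dPMW}. Wang, Wu and Zhu \cite{WWZ} asked which of these behaviors \eqref{NS} follows. The obstruction to a uniform bound is the term
\[
\int_{\R^2}\partial_1u_1\,(\partial_2\omega)^2\,dx
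\]
in the energy identity for $\nabla\omega$. It describes the vertical compression that accompanies horizontal stretching, and no vertical diffusion opposes it.

When $x_1$ is periodic, a Poincar\'e inequality is available; see Dong, Wu, Xu and Zhu \cite{DWXZ} and Cao and Guo \cite{CG}. On $\R^2$, the stability results that we know of concern small data. In \cite{WWZ}, stability is proved in $H^k$ for $s\le\frac34$, and for $\frac34<s<1$ under further smallness conditions involving negative horizontal derivatives and, near $s=1$, vertical weights. Shen, Wu and Zhu \cite{SWZ} removed the weights. For $s=1$, Paicu and Zhu \cite{PZ} proved $H^2$ and $H^3$ stability for small weighted data whose vorticity is odd in the dissipative variable. These works leave open the behavior of large solutions for $0<s\le1$, and the question whether a smooth localized solution can be unbounded when $s=1$.

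We settle both points for localized data. The dividing line is suggested by the following count. A layer of unit thickness and length $\ell$ carrying circulation $\Gamma$ has velocity of order $\Gamma/\ell$. Its ratio of transport to dissipation is therefore of order $\nu^{-1}\Gamma\ell^{2s-2}$. As the layer spreads, this ratio tends to zero if $s<1$ and stays constant if $s=1$.

We begin with $s<1$, where no smallness is needed.

\begin{thm}\label{thm1}
Let $0<s<1$, let $k\ge3$ be an integer, and let $u_0\in H^k(\R^2)$ be divergence-free. If $s>\frac34$, assume also that $\omega_0\in L^{1/s}(\R^2)$. Then the solution of \eqref{NS} satisfies
\begin{equation}\label{unif}
\sup_{t\ge0}\|u(t)\|_{H^k}^2+\nu\int_0^\infty\|\Lambda_1^su(t)\|_{H^k}^2\,dt<\infty ,
\end{equation}
and $\|u(t)\|_{W^{k-2,\infty}}\to0$ as $t\to\infty$. If $\omega_0\in L^1(\R^2)$, then also $\|u(t)\|_{H^{k-1}}\to0$.
\end{thm}

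For $s\le\frac34$, this removes the smallness assumption from the uniform bound in \cite[Theorem~1.1]{WWZ}. The case $s=0$ is elementary, since then $u(t)=e^{-\nu t}v\big(\nu^{-1}(1-e^{-\nu t})\big)$ with $v$ a solution of the Euler equations. At $s=1$ the same method gives a polynomial bound.

\begin{thm}\label{thm2}
Let $s=1$, let $k\ge3$ be an integer, and let $u_0\in H^k(\R^2)$ be divergence-free with $\omega_0\in L^1(\R^2)$. Put $\mathrm{Re}=\nu^{-1}\|\omega_0\|_{L^1}$. Then
\[
\|u(t)\|_{H^k}\le C_0(1+t)^{C_k\mathrm{Re}^2(1+\mathrm{Re})^{2k-2}},\qquad t\ge0,
\]
where $C_k$ depends only on $k$, and $C_0$ depends on $k,\nu,u_0$.
\end{thm}

Our main result shows that the power of $t$ cannot be removed. Its exponents are defined through the self-similar solution $t^{-1/2}F_M(x_1/\sqrt t)$ of the viscous Burgers equation with mass $M$.

\begin{defn}\label{defF}
Let $G(X)=(4\pi)^{-1/2}e^{-X^2/4}$. For $M>0$ set
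\[
F_M(X)=\frac{2G(X)}{(e^{M/2}-1)^{-1}+\int_X^\infty G},\qquad
\kappa(M)=\frac14\int_\R F_M^2\,G\,dX .
\]
Define the quadratic form $\cQ$ and the number $\mu(M)$ by
\[
\cQ(\chi)=\int_\R\Big(\chi'^2+\Big(\frac{X^2}{16}+\frac14-F_M'\Big)\chi^2\Big)dX,\qquad
\frac12-\mu(M)=\inf_{\chi\in C_c^\infty,\ \|\chi\|_{L^2}=1}\cQ(\chi).
\]
\end{defn}

By Lemma~\ref{lem:profile} below, $\mu(M)\ge\kappa(M)>0$, and there is a number $M_*\in(0,\infty)$ such that $\kappa(M)>\frac12$ exactly when $M>M_*$.

\begin{thm}\label{thm3}
Let $s=1$. Let $\omega_0\in C_c^\infty(\R^2)$ be odd in $x_2$, with
\[
M:=\frac1\nu\int_{\{x_2>0\}}\omega_0\,dx>0 ,
\]
and suppose that $\partial_2\omega_0(\cdot,0)$ does not change sign and is not identically zero. Let $u$ be the solution of \eqref{NS} with initial vorticity $\omega_0$, and write $\mu=\mu(M)$, $\kappa=\kappa(M)$. The following hold as $t\to\infty$.
\begin{enumerate}
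\item[\rm(a)] On the axis, $\|\partial_2\omega(t,\cdot,0)\|_{L^2(\R)}=t^{\mu-\frac14+o(1)}$.
\item[\rm(b)] For every integer $k\ge3$,
\[
\|\nabla\omega(t)\|_{L^\infty}\ge t^{\mu-\frac12-o(1)},\qquad
\|u(t)\|_{H^k}\ge t^{\frac{(2k-1)\mu-1}{4}-o(1)} .
\]
\item[\rm(c)] If moreover $\omega_0\ge0$ in $\{x_2>0\}$ and $M>M_*$, then
\[
\|\nabla\omega(t)\|_{L^2}\ge t^{\frac{2\kappa-1}{4}-o(1)}\longrightarrow\infty .
\]
\end{enumerate}
\end{thm}

The lower bounds hold at all large times, and their exponents depend on the data only through the circulation. The reflection here acts on the variable without dissipation, whereas the one in \cite{PZ} acts on the dissipative variable. Theorems~\ref{thm1} and~\ref{thm3} give the following dichotomy.

\begin{cor}\label{cor}
If $0\le s<1$, every solution of \eqref{NS} with divergence-free $u_0\in C_c^\infty(\R^2)$ tends to zero in every $H^k$. If $s=1$, this fails in both of the following ways.
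\begin{enumerate}
\item[\rm(i)] There is a divergence-free $v_0\in C_c^\infty(\R^2)$ such that, for every $\varepsilon>0$, the solution with $u_0=\varepsilon v_0$ satisfies $\|u(t)\|_{H^k}\to\infty$ for all large $k$.
\item[\rm(ii)] There are $\psi_n\in C_c^\infty(\R^2)$ such that each solution with $u_0=\nabla^\perp\psi_n$ satisfies $\|u(t)\|_{H^3}\to\infty$ and $\|\nabla\omega(t)\|_{L^\infty}\to\infty$, although
\[
\lim_{n\to\infty}\|\Lambda_1^{-\sigma}(1+x_2^2)^a\partial^\alpha\psi_n\|_{L^2}=0
\qquad\text{for all }0\le\sigma<\tfrac12,\ a\ge0,\ \alpha\in\mathbb N_0^2 .
\]
\end{enumerate}
\end{cor}

By (ii), the stability theorems of \cite{WWZ,SWZ} become false at $s=1$.

\begin{rem}
We do not claim that the exponent in Theorem~\ref{thm2}, or those in Theorem~\ref{thm3}(b) and (c), are optimal. We do not know whether growth occurs for localized data without symmetry. For $\frac34<s<1$, our condition on $\omega_0$ differs from the negative Sobolev conditions of \cite{WWZ,SWZ}, and we do not address their decay rates.
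\end{rem}

Theorems~\ref{thm1} and~\ref{thm2} rest on an $H^k$ energy inequality that is linear in the energy and whose coefficient involves only the sup norms of the horizontal dyadic blocks of $u$. When $s<\frac12$, the high blocks are controlled by a frequency-localized maximum principle of the kind introduced by Wang and Zhang \cite{WZ}; see also \cite{Li}. When $s>\frac34$, the low blocks are controlled by the dissipation of the $L^r$ norms of $\omega$.

For Theorem~\ref{thm3} we restrict the equations to the symmetry axis, a device familiar from the work of E and Engquist on the Prandtl equation \cite{EE}. The restricted velocity solves the Burgers equation forced by the pressure. The Cole--Hopf transform \cite{Hopf} turns the pressure into a potential, and the energy identity alone places this potential in the scale-invariant space $L^{4/3}_tL^2_{x_1}$. The diffusion wave therefore emerges for data of any size. The lower bounds then come from weighted averages of the logarithm of the solution, an idea due to Nash \cite{Nash}.

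\medskip
\noindent\textbf{Notations.}
The substitution $u(t,x)=\nu v(\nu t,x)$ reduces everything to $\nu=1$, which we assume from now on. We write $\|\cdot\|_r$ for the $L^r$ norm and $\nabla^\perp=(-\partial_2,\partial_1)$. In Sections~\ref{sec:tools}--\ref{sec:thm2}, $C$ depends only on $s$ and $k$, while $C_0$ may also depend on upper bounds for the assumed norms of the data. Neither depends on time.

Section~\ref{sec:tools} contains the tools. Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm3} are proved in Sections~\ref{sec:thm1}, \ref{sec:thm2} and~\ref{sec:thm3}, and Corollary~\ref{cor} at the end of Section~\ref{sec:thm3}. Two lemmas of Section~\ref{sec:tools} are proved in the appendix.

\section{Horizontal Frequency Estimates and Other Tools}\label{sec:tools}

Let $\chi_0$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $\lambda\in2^{\mathbb Z}$, let $S_\lambda$ be the multiplier $\chi_0(\xi_1/\lambda)$, and put $\Delta_\lambda=S_\lambda-S_{\lambda/2}$ and $f_\lambda=\Delta_\lambda f$. The spectrum of $f_\lambda$ lies in $\{\lambda/2\le|\xi_1|\le2\lambda\}$. The operator $\Delta_\lambda$ is convolution in $x_1$ with $\lambda\varphi(\lambda\,\cdot)$, where $\varphi$ is an even Schwartz function of mean zero. Sums over $\lambda$ or $\eta$ are dyadic.

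\begin{lem}\label{lem:bern}
If the spectrum of $f$ lies in $\{|\xi_1|\le2\lambda\}$, then $\|f\|_\infty\le C\lambda^{1/2}\|f\|_{H^1}$. Moreover, uniformly in $1\le r\le\infty$,
\[
\|\nabla(-\Delta)^{-1}f_\lambda\|_\infty\le C\lambda^{\frac2r-1}\|f_\lambda\|_r .
\]
\end{lem}

\begin{proof}
The first bound follows from Bernstein's inequality in $x_1$ and $\sup_{x_2}\|f(\cdot,x_2)\|_2\le\|f\|_{H^1}$. After a Fourier transform in $x_1$, the operator $\nabla(-\Delta)^{-1}$ is convolution in $x_2$ with
\begin{equation}\label{kernel}
\tfrac12e^{-|\xi_1||x_2|}\,\big(i\operatorname{sgn}\xi_1,\,-\operatorname{sgn}x_2\big).
\end{equation}
Multiply this by a smooth cutoff that equals $1$ on the spectrum of $f_\lambda$ and is supported where $|\xi_1|\sim\lambda$. The resulting kernel on $\R^2$ is $\lambda K(\lambda x)$, with $|K(x)|\le C(1+x_1^2)^{-1}e^{-c|x_2|}$. H\"older's inequality finishes the proof.
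\end{proof}

The next estimate follows from H\"older's inequality and the one-dimensional Gagliardo--Nirenberg inequality $\|f^{(j)}\|_{2m/j}\le C\|f\|_\infty^{1-j/m}\|f^{(m)}\|_2^{j/m}$ \cite{Nir}, applied on vertical lines and integrated in $x_1$.

\begin{lem}\label{lem:GN}
For integers $0\le j\le m$ with $m\ge1$,
\[
\|\partial_2^jf\,\partial_2^{m-j}g\|_2\le C_m\big(\|f\|_\infty\|\partial_2^mg\|_2\big)^{1-\frac jm}\big(\|g\|_\infty\|\partial_2^mf\|_2\big)^{\frac jm}.
\]
\end{lem}

We shall use the following version of the maximum principle in \cite{WZ,Li}.

\begin{lem}\label{lem:max}
Let $0<s<1$. Let $f\in L^2(\R)$ be real, with spectrum in $\{\lambda/2\le|\xi_1|\le2\lambda\}$. If $f(x_0)=\|f\|_\infty$, then $\Lambda_1^{2s}f(x_0)\ge c\lambda^{2s}\|f\|_\infty$, with $c=c(s)>0$.
\end{lem}

\begin{proof}
Take a Schwartz function $\psi\ge0$ of integral one whose Fourier transform is supported in $(-\frac12,\frac12)$. Then $\int f(x_0+h)\psi(\lambda h)\,dh=0$ and $|h|^{-1-2s}\ge c\lambda^{1+2s}\psi(\lambda h)$. Hence
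\[
\int\frac{f(x_0)-f(x_0+h)}{|h|^{1+2s}}\,dh\ge c\lambda^{1+2s}\int\big(f(x_0)-f(x_0+h)\big)\psi(\lambda h)\,dh=c\lambda^{2s}f(x_0).
\]
The left side is a positive multiple of $\Lambda_1^{2s}f(x_0)$.
\end{proof}

The last two lemmas are proved in Appendix~\ref{appA}.

\begin{lem}\label{lem:comp}
Let $\frac34\le s\le1$ and $1<r\le\frac43$. If $f\in L^r(\R^2)$ and $\phi=|f|^{\frac r2-1}f$, then
\[
\sum_\lambda\lambda^{2s}\|f_\lambda\|_r^2\le C\|f\|_r^{2-r}\|\Lambda_1^s\phi\|_2^2 ,
\]
with $C$ independent of $r$.
\end{lem}

For a function $g$ of $X\in\R$, write $\av g=\int gG\,dX$. Then $\av{g'}=\frac12\av{Xg}$ and $\av{X^2}=2$.

\begin{lem}\label{lem:profile}
Let $M>0$, $F=F_M$, and $\Theta(X)=1-(1-e^{-M/2})\int_{-\infty}^XG$. Then
\begin{equation}\label{Fid}
F=-\frac{2\Theta'}{\Theta},\qquad F'=\tfrac12F(F-X),\qquad \tfrac12\av{XF}=\kappa(M),\qquad\av{(X-F)^2}=2 .
\end{equation}
Moreover, $\mu(M)\ge\kappa(M)>0$. The function $\kappa$ is continuous and strictly increasing, with $\kappa(0+)=0$ and $\lim_{M\to\infty}\kappa(M)>\frac12$.
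\end{lem}

\section{Proof of Theorem \ref{thm1}}\label{sec:thm1}

The estimates below depend only on upper bounds for norms of the data. By mollification we may therefore assume that $u_0\in H^m$ for all $m$ when deriving them. Let $0<s\le1$ and $d(t)=\|\Lambda_1^su(t)\|_{H^1}$. The standard estimates for \eqref{NS} and \eqref{vort} give
\begin{equation}\label{basic}
\|u(t)\|_{H^1}^2+2\int_0^td^2\,dt'=\|u_0\|_{H^1}^2,\qquad\|\omega(t)\|_r\le\|\omega_0\|_r\quad(1\le r\le\infty).
\end{equation}
Set
\[
n_\lambda=\max_{i=1,2}\|\Delta_\lambda u_i\|_\infty,\quad b_\lambda=\lambda^{1-s}n_\lambda,\quad B^2=\sum_\lambda b_\lambda^2,\quad R=\sup_{\lambda\le1}\lambda^{1-2s}\|S_\lambda u\|_\infty .
\]
By Lemma~\ref{lem:bern},
\begin{equation}\label{nl}
n_\lambda\le C\lambda^{\frac12}\|u_\lambda\|_{H^1},\qquad n_\lambda\le C\lambda^{\frac2r-1}\|\omega_\lambda\|_r .
\end{equation}
Use the first bound for $\eta\le1$ and the second, with $r=\infty$, for $\eta>1$. This gives $\sum_{\eta\le\lambda}\eta n_\eta\le C_0\log(2+\lambda)$. Since $\partial_2u_2=-\partial_1u_1$ and $\partial_2u_1=\partial_1u_2-\omega$, we obtain
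\begin{equation}\label{loglip}
\|\nabla S_\lambda u\|_\infty\le C_0\log(2+\lambda).
\end{equation}
Summing \eqref{nl} over the frequencies below $\lambda$ also gives
\begin{equation}\label{Rbound}
R\le C\|u_0\|_{H^1}\quad\text{if }s\le\tfrac34,\qquad R\le C\|\omega_0\|_{1/s}\quad\text{if }\tfrac34<s\le1 .
\end{equation}

We state three lemmas, deduce the theorem, and then prove the lemmas. Let
\[
\cE=\|\partial_1^ku\|_2^2+\|\partial_2^ku\|_2^2,\qquad\cD=\|\Lambda_1^s\partial_1^ku\|_2^2+\|\Lambda_1^s\partial_2^ku\|_2^2 .
\]

\begin{lem}\label{lem:energy}
For $0<s\le1$ we have $\cE'+\cD\le C(1+R)^{2k-2}B^2\cE+C_0d^2$.
\end{lem}

\begin{lem}\label{lem:high}
For $0<s<\frac12$ we have $\int_0^\infty\|\partial_1u\|_\infty^2\,dt\le C_0$.
\end{lem}

\begin{lem}\label{lem:low}
For $\frac34\le s\le1$ and $1<r\le\frac43$, with $C$ independent of $r$,
\[
\int_0^\infty\sum_\lambda\lambda^{2s}\|\omega_\lambda\|_r^2\,dt\le\frac{C}{r-1}\|\omega_0\|_r^2 .
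\]
\end{lem}

\subsection{Uniform bound and decay}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We claim that $\int_0^\infty B^2\,dt\le C_0$. Consider first $\lambda>1$. If $s\ge\frac12$, then \eqref{nl} with $r=2$ gives $b_\lambda\le C\lambda^s\|\omega_\lambda\|_2$, so that
\begin{equation}\label{Bhigh}
\sum_{\lambda>1}b_\lambda^2\le Cd^2\qquad(\tfrac12\le s\le1).
\end{equation}
If $s<\frac12$, then $b_\lambda\le C\lambda^{-s}\|\partial_1u\|_\infty$, and Lemma~\ref{lem:high} applies.

Now let $\lambda\le1$. If $s\le\frac34$, then $b_\lambda\le C\lambda^{\frac32-s}\|u_\lambda\|_{H^1}\le C\lambda^s\|u_\lambda\|_{H^1}$, and these terms contribute at most $Cd^2$. If $\frac34<s<1$, then \eqref{nl} with $r=1/s$ gives $b_\lambda\le C\lambda^s\|\omega_\lambda\|_{1/s}$, and Lemma~\ref{lem:low} applies. The claim follows. Lemma~\ref{lem:energy}, \eqref{basic}, \eqref{Rbound} and Gr\"onwall's inequality now give \eqref{unif}.

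By \eqref{unif} and the equation, $\partial_tu$ is bounded in $L^2$. The integrable function $\|\Lambda_1^su\|_2^2$ thus has a bounded derivative, so it tends to zero. For fixed $\lambda$, it follows that $(1-S_\lambda)u\to0$ in $L^2$, and hence in $H^{k-1/2}\subset W^{k-2,\infty}$ by interpolation. On the other hand, $\|S_\lambda u\|_{W^{k-2,\infty}}\le C_0\lambda^{1/2}$ by Lemma~\ref{lem:bern}. Letting $\lambda\to0$ proves the decay in $W^{k-2,\infty}$.

Finally, let $\omega_0\in L^1$. We use Schonbek's Fourier splitting with a logarithm \cite{Sch}. We have $|\hat u(t,\xi)|\le C_0|\xi|^{-1}$ by \eqref{basic}, and $|\hat u(t,\xi)|\le|\hat u_0(\xi)|+C_0t|\xi|$ by Duhamel's formula. For $t\ge3$, let $\varrho=(t\log t)^{-1/(2s)}$, so that $\varrho\le(t\log t)^{-1/2}$. Using the first bound for $|\xi_2|\ge t^{-1/2}$ and the second for $|\xi_2|<t^{-1/2}$, we get
\[
\int_{|\xi_1|\le\varrho}|\hat u|^2\,d\xi\le2\int_{|\xi_1|\le\varrho}|\hat u_0|^2\,d\xi+C_0\varrho\,t^{\frac12}=o(1).
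\]
The energy identity then yields $\frac d{dt}\|u\|_2^2+2\varrho^{2s}\|u\|_2^2\le o(1)\varrho^{2s}$. Since $\int^\infty\varrho^{2s}dt=\infty$, we conclude that $\|u\|_2\to0$. Interpolation with \eqref{unif} gives the decay in $H^{k-1}$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:energy}}

We start as in \cite[Section 3]{WWZ}. Apply $\partial_1^k$ and $\partial_2^k$ to \eqref{NS}, and use $\nabla\cdot u=0$ and $\partial_2u_2=-\partial_1u_1$. Then $\frac12\cE'+\cD$ is a linear combination of integrals
\[
I_j=\int\partial_1^ju\ \nabla\partial_1^{k-j}u\ \partial_1^ku\,dx,\qquad
J_j=\int\partial_2^ju\ \partial_1\partial_2^{k-j}u\ \partial_2^ku\,dx,\qquad1\le j\le k,
\]
where each factor stands for one of its components.

Decompose the three factors into dyadic blocks, and group the triples of frequencies by the first position at which the smallest frequency occurs. Summing over the smallest frequency writes each integral as three sums. In each of them one factor, which we call low, carries $S_{\lambda''}$, and the other two carry $\Delta_\lambda$ and $\Delta_{\lambda'}$. Here $\lambda''$ is $\min(\lambda,\lambda')$ or half of it, and the term vanishes unless $\frac18\le\lambda'/\lambda\le8$. We write $\lambda$ for all three frequencies. This amounts to replacing each sequence below by its maximum over boundedly many neighboring indices, which changes its $\ell^2$ norm by a constant factor.

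\medskip
\noindent\textit{Estimate of $I_j$.} The three factors are first derivatives of $u$, differentiated a total of $2k-2$ more times in $x_1$. Put the low factor in $L^\infty$ and use \eqref{loglip}. For any $\epsilon>0$,
\[
|I_j|\le C_0\sum_\lambda\lambda^{2k-2}\log(2+\lambda)\|\nabla u_\lambda\|_2^2\le\epsilon\cD+C_{0,\epsilon}\,d^2 .
\]
Here we used $\lambda^{2k-2}\log(2+\lambda)\le\epsilon'\lambda^{2k-2+2s}+C_{\epsilon'}\lambda^{2s}$ for any $\epsilon'>0$.

\medskip
\noindent\textit{Estimate of $J_j$.} Put $\theta=j/k$, $A=\|\partial_2^ku\|_2$, and $\delta_\lambda=\lambda^s\|\partial_2^ku_\lambda\|_2$, so that $\sum\delta_\lambda^2\le C\cD$. In each case we bound the product of the first two factors in $L^2$ by Lemma~\ref{lem:GN}.

\smallskip
\noindent\textit{Case I: the third factor is low.} Take $m=k$, $f=u_\lambda$ and $g=\partial_1u_\lambda$. The product is at most $C\lambda n_\lambda\|\partial_2^ku_\lambda\|_2=Cb_\lambda\delta_\lambda$ in $L^2$. The sum is therefore at most $CBA\cD^{1/2}$.

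\smallskip
\noindent\textit{Case II: the second factor is low.} Take $m=k$, $f=u_\lambda$ and $g=\partial_1S_\lambda u$. Let $\tilde b_\lambda=\sum_{\eta\le\lambda}(\eta/\lambda)^sb_\eta$. Then $b_\lambda\le\tilde b_\lambda$ and $\sum\tilde b_\lambda^2\le CB^2$. Moreover $\|g\|_\infty\le C\lambda^s\tilde b_\lambda$ and $\|\partial_2^kg\|_2\le C\lambda A$. The product is at most
\[
C(\lambda n_\lambda A)^{1-\theta}(\lambda^s\tilde b_\lambda A)^\theta\le C\lambda^s\tilde b_\lambda A .
\]
The third factor has norm $\lambda^{-s}\delta_\lambda$, so the sum is again at most $CBA\cD^{1/2}$.

\smallskip
\noindent\textit{Case III: the first factor is low and $\lambda\le1$.} Take $m=k$, $f=S_\lambda u$ and $g=\partial_1u_\lambda$. Since $\|f\|_\infty\le CR\lambda^{2s-1}$, the product is at most $C\lambda^s(R\delta_\lambda)^{1-\theta}(b_\lambda A)^\theta$. By Young's inequality and $\theta\ge1/k$, the sum is at most
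\[
C\sum_\lambda R^{1-\theta}(b_\lambda A)^\theta\delta_\lambda^{2-\theta}\le\epsilon\cD+C_\epsilon(1+R)^{2k-2}B^2A^2 .
\]

\smallskip
\noindent\textit{Case IV: the first factor is low and $\lambda>1$.} Take $m=k-1$, $f=\partial_2S_\lambda u$ and $g=\partial_1u_\lambda$, which carry $j-1$ and $k-j$ vertical derivatives. By \eqref{loglip}, the product is at most
\[
C_0\lambda\log(2+\lambda)\|\partial_2^{k-1}u_\lambda\|_2+C\lambda^sb_\lambda A .
\]
After multiplication by $\lambda^{-s}\delta_\lambda$, the second term sums to at most $CBA\cD^{1/2}$. For the first term, note that on $\{|\xi_1|\ge\frac1{16}\}$,
\[
|\xi_1|^{1-s}\log(2+|\xi_1|)\,|\xi_2|^{k-1}\le C|\xi_1|^s|\xi|^{k-s}\le|\xi_1|^s\big(\epsilon'|\xi|^k+C_{\epsilon'}\big).
\]
It therefore contributes at most $\epsilon\cD+C_{0,\epsilon}\,d^2$.

\smallskip
Since $A^2\le\cE$, the lemma follows on fixing $\epsilon=\epsilon(k)$ small. Observe that $C_0$ never multiplies $B^2\cE$. \qed

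\subsection{Proof of Lemma \ref{lem:high}}

Let $a(t)=\|\partial_1u(t)\|_\infty$, so that $\|\nabla u\|_\infty\le C_0(1+a)$. The block $u_\lambda$ satisfies
\[
\partial_tu_\lambda+u\cdot\nabla u_\lambda+\Lambda_1^{2s}u_\lambda=-[\Delta_\lambda,u\cdot\nabla]u-\nabla p_\lambda .
\]
The commutator equals
\[
\int\lambda\varphi(\lambda h)\big(u(x_1-h,x_2)-u(x)\big)\cdot\nabla u(x_1-h,x_2)\,dh ,
\]
and is bounded by $C\lambda^{-1}a\|\nabla u\|_\infty$. Since $-\Delta p=2(\partial_1u_1)^2+2\partial_1u_2\,\partial_2u_1$, Lemma~\ref{lem:bern} with $r=\infty$ gives the same bound for $\nabla p_\lambda$.

The function $n_\lambda$ is locally Lipschitz in time. At a time where it is differentiable, evaluate the equation at a point where one of $\pm\Delta_\lambda u_i$ equals $n_\lambda$. The transport term vanishes there, and Lemma~\ref{lem:max} applies on the horizontal line through that point. We obtain
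\[
(\lambda n_\lambda)'+c\lambda^{2s}\lambda n_\lambda\le C_0\,a(1+a).
\]
By \eqref{nl}, $\sum_{\lambda>1}\lambda n_\lambda(0)\le C\|u_0\|_{H^3}$. Hence, for every dyadic $N\ge1$,
\begin{equation}\label{aineq}
a(t)\le\|\partial_1S_Nu(t)\|_\infty+C_0e^{-ct}+C_0\sum_{\lambda>N}\int_0^te^{-c\lambda^{2s}(t-t')}a(1+a)(t')\,dt' .
\end{equation}

Let $\bar a(t)=\sup_{[0,t]}a$. By \eqref{loglip} and \eqref{aineq}, there is a constant $C_1$, independent of $N$, such that $a(0)\le C_1\log(2+N)$ and
\[
\bar a\le C_1\log(2+N)+C_1N^{-2s}\bar a(1+\bar a).
\]
Choose $N$ so large that $a_*=2C_1\log(2+N)$ satisfies $C_1N^{-2s}(1+a_*)<\frac12$. The continuous function $\bar a$ then never reaches $a_*$.

Now take $L^2(0,T)$ norms in \eqref{aineq}, with a new value of $N$. Lemma~\ref{lem:bern} gives $\|\partial_1S_Nu\|_\infty\le CN^{3/2}d$, and so
\[
\|a\|_{L^2(0,T)}\le CN^{\frac32}\|d\|_{L^2(0,T)}+C_0+C_0N^{-2s}(1+a_*)\|a\|_{L^2(0,T)} .
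\]
For large $N$ the last term is absorbed, and \eqref{basic} completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:low}}

Let $\Phi(z)=(z^2+\epsilon^2)^{r/2}-\epsilon^r$ and $\Psi(z)=\int_0^z\sqrt{\Phi''}$. By the Cauchy--Schwarz inequality,
\[
(\Phi'(z)-\Phi'(z'))(z-z')\ge(\Psi(z)-\Psi(z'))^2 .
\]
This gives the Stroock--Varopoulos inequality $\int\Phi'(\omega)\Lambda_1^{2s}\omega\,dx\ge\|\Lambda_1^s\Psi(\omega)\|_2^2$ for $s<1$. For $s=1$ it is an identity. Multiply \eqref{vort} by $\Phi'(\omega)$, integrate, and let $\epsilon\to0$. By lower semicontinuity, $\phi=|\omega|^{\frac r2-1}\omega$ satisfies
\[
\frac{4(r-1)}r\int_0^\infty\|\Lambda_1^s\phi\|_2^2\,dt\le\|\omega_0\|_r^r .
\]
The result follows from Lemma~\ref{lem:comp} and \eqref{basic}. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec:thm2}

Here $s=1$, so $b_\lambda=n_\lambda$, and $R\le C\,\mathrm{Re}$ by \eqref{Rbound}. Let $T\ge e^3$ and $r=1+1/\log T$.

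For $T^{-1}\le\lambda\le1$ we have $\lambda^{\frac2r-2}\le e^2$, so \eqref{nl} gives $b_\lambda\le C\lambda\|\omega_\lambda\|_r$. For $\lambda<T^{-1}$, \eqref{nl} with exponent $1$ gives $b_\lambda\le C\lambda\,\mathrm{Re}$. The frequencies $\lambda>1$ are covered by \eqref{Bhigh}. Lemma~\ref{lem:low} therefore yields
\[
\int_0^TB^2\,dt\le C\|\omega_0\|_r^2\log T+C_0 .
\]
For $T$ large, $\|\omega_0\|_r\le\|\omega_0\|_1^{1/r}\|\omega_0\|_\infty^{1-1/r}\le2\,\mathrm{Re}$. By Lemma~\ref{lem:energy} and Gr\"onwall's inequality,
\[
\cE(T)\le C_0\exp\big(C(1+\mathrm{Re})^{2k-2}\mathrm{Re}^2\log T\big).
\]
Together with \eqref{basic}, this proves the theorem. \qed

\section{Proof of Theorem \ref{thm3}}\label{sec:thm3}

Since $\omega_0\in C_c^\infty$ has mean zero, $u_0$ belongs to every $H^m$, and the solution is smooth. By uniqueness, $u_1$ is even in $x_2$, while $u_2$ and $\omega$ are odd. In this section we write $(x,y)=(x_1,x_2)$, and constants may depend on the solution unless stated otherwise. For $t\ge1$ we use the similarity variables
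\[
X=x/\sqrt t,\qquad\tau=\log t .
\]

\subsection{The velocity on the axis}

Let $U(t,x)=u_1(t,x,0)$ and $P(t,x)=p(t,x,0)$. With $F=F_M$, set
\[
V(\tau,X)=\sqrt t\,U(t,\sqrt tX),\qquad\zeta=V-F .
\]

\begin{lem}\label{lem:burgers}
As $\tau\to\infty$, $\int_0^\tau\|\zeta(\tau')\|_{L^2(\R)}^4\,d\tau'=o(\tau)$. The same then holds with the exponent $4$ replaced by $1$ or $2$.
\end{lem}

\begin{proof}
Since $u_2=0$ on the axis,
\begin{equation}\label{burg}
U_t+UU_x+P_x=U_{xx}.
\end{equation}
By the Biot--Savart law and oddness,
\[
U(t,x)=\frac1\pi\int_{\{y>0\}}\frac{y\,\omega(t,x',y)}{(x-x')^2+y^2}\,dx'\,dy .
\]
Hence $\|U(t)\|_1\le\frac12\|\omega_0\|_1$ and $\int U(0,x)\,dx=M$.

For the pressure we use the decomposition from \cite[Section 5]{WWZ},
\[
p=-u_2^2+\partial_1(-\Delta)^{-1}\partial_1(u_1^2-u_2^2)+2\partial_2(-\Delta)^{-1}\partial_1(u_1u_2).
\]
The first term vanishes on the axis, and the kernel \eqref{kernel} is bounded. The inequalities of Minkowski, Agmon and H\"older thus give
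\[
\|P\|_2\le C\int_\R\|\partial_1(u\otimes u)(\cdot,y)\|_2\,dy\le C\|u\|_2^{\frac12}\|\partial_1u\|_2^{\frac32}.
\]
By the energy identity, $\|P(t)\|_2$ belongs to $L^{4/3}(0,\infty)$. The Hardy--Littlewood--Sobolev inequality then shows that
\begin{equation}\label{HLS}
K(t):=\int_0^t(t-t')^{-\frac12}\|P(t')\|_2\,dt'\quad\text{belongs to }L^4(0,\infty).
\end{equation}

Let $W=\int_{-\infty}^xU$ and $\theta=e^{-W/2}$. The functions $U,U_x,P$ lie in $H^1(\R)$ and so vanish at infinity. Integrating \eqref{burg} therefore gives $W_t+\frac12W_x^2+P=W_{xx}$, that is,
\begin{equation}\label{theta}
\theta_t=\theta_{xx}+\tfrac12P\theta,\qquad U=-2\theta_x/\theta .
\end{equation}
The $L^1$ bound on $U$ shows that $\theta$ is bounded above and below by positive constants, \emph{uniformly in time}. Write $\theta=\theta^{\rm lin}+\theta^{\rm rem}$, where $\theta^{\rm lin}=e^{t\partial_x^2}\theta(0)$. By Duhamel's formula,
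\[
\|\theta^{\rm rem}_x(t)\|_2\le CK(t),\qquad
\|\theta^{\rm rem}(t)\|_\infty\le C\int_0^t(t-t')^{-\frac14}\|P(t')\|_2\,dt'\le Ct^{\frac14}K(t).
\]
Next, $\theta_x(0,\cdot)$ is integrable with integral $e^{-M/2}-1$, and $\theta(0,-\infty)=1$. Thus
\[
\partial_X\big[\theta^{\rm lin}(t,\sqrt tX)\big]=\int G\big(X-x'/\sqrt t\big)\theta_x(0,x')\,dx'\longrightarrow\Theta'(X)\quad\text{in }L^1\cap L^2,
\]
and $\theta^{\rm lin}(t,\sqrt tX)\to\Theta(X)$ uniformly. Comparing $V=-2\theta_X/\theta$ with $F=-2\Theta'/\Theta$, we find
\[
\|\zeta(\tau)\|_2\le o(1)+Ct^{\frac14}K(t).
\]
Since $(t^{1/4}K)^4\,d\tau=K^4\,dt$, the lemma follows from \eqref{HLS} and H\"older's inequality.
\end{proof}

\subsection{The vorticity gradient on the axis}\label{sec:axis}

We prove (a). Let $q(t,x)=\pm\partial_2\omega(t,x,0)$, with the sign chosen so that $q(0,\cdot)\ge0$. Differentiate \eqref{vort} in $y$ and set $y=0$. By symmetry and $\partial_2u_2=-\partial_1u_1$,
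\begin{equation}\label{qeq}
q_t+Uq_x-U_xq=q_{xx}.
\end{equation}
By \eqref{theta} and \eqref{qeq}, the product $h=\theta q$ solves $h_t=h_{xx}+(U_x+\frac12P)h$. On finite time intervals this potential is bounded with all its derivatives. The datum $h(0)\in C_c^\infty$ is nonnegative and nonzero. Comparison with the heat equation shows that $q>0$ for $t>0$. It also shows that $q$ and its derivatives are $O(e^{-x^2/(5t)})$, locally uniformly in $t>0$.

The function $Q(\tau,X)=q(t,\sqrt tX)$ satisfies $Q_\tau=Q_{XX}+(\frac X2-V)Q_X+V_XQ$. Put $\phi=e^{X^2/8}\Theta Q$, which is positive and rapidly decreasing. By \eqref{Fid}, the function $\beta=\frac X4-\frac F2$ satisfies $\beta^2+\beta'=\frac{X^2}{16}+\frac14$ and $Q_X/Q=\phi_X/\phi-\beta$. Hence
\begin{equation}\label{phieq}
\phi_\tau=\phi_{XX}-\Big(\frac{X^2}{16}+\frac14-F'\Big)\phi-\zeta\phi_X+(\beta\zeta+\zeta_X)\phi .
\end{equation}

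\medskip
\noindent\textit{Lower bound.} Fix $\chi\in C_c^\infty(\R)$ with $\|\chi\|_2=1$, and let $\ell=\log\phi$. Divide \eqref{phieq} by $\phi$, integrate against $\chi^2$, and complete the square:
\begin{align*}
\frac d{d\tau}\int\chi^2\ell
&=\int\big(\chi^2\ell_X^2-(2\chi'+\zeta\chi)\chi\ell_X\big)-\int\Big(\frac{X^2}{16}+\frac14-F'\Big)\chi^2+\int\zeta(\beta\chi^2-2\chi\chi')\\
&\ge-\cQ(\chi)-C_\chi\big(\|\zeta\|_2+\|\zeta\|_2^2\big).
\end{align*}
Lemma~\ref{lem:burgers} and Jensen's inequality give $\int\chi^2\phi\ge t^{-\cQ(\chi)-o(1)}$. Now $\chi^2\phi\le C_\chi GQ$, and $\cQ(\chi)$ can be taken arbitrarily close to $\frac12-\mu$. Therefore
\begin{equation}\label{Qlow}
\av{Q(\tau)}\ge t^{\mu-\frac12-o(1)} .
\end{equation}

\medskip
\noindent\textit{Upper bound.} Let $N^2=\|\phi_X\|_2^2+\|(1+|X|)\phi\|_2^2$. Since $F'$ is bounded, $N^2\le C\cQ(\phi)+C\|\phi\|_2^2$. For any $\delta>0$, \eqref{phieq} gives
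\[
\frac12\frac d{d\tau}\|\phi\|_2^2+\cQ(\phi)=\int\zeta\phi\,(\beta\phi-3\phi_X)\le C\|\zeta\|_2\|\phi\|_2^{\frac12}N^{\frac32}\le\delta N^2+C_\delta\|\zeta\|_2^4\|\phi\|_2^2 .
\]
For small $\delta$, the inequality $\cQ(\phi)\ge(\frac12-\mu)\|\phi\|_2^2$ now yields
\[
\frac d{d\tau}\log\|\phi\|_2\le\mu-\tfrac12+C\delta+C_\delta\|\zeta\|_2^4 .
\]
By Lemma~\ref{lem:burgers}, $\|Q\|_2\le C\|\phi\|_2\le t^{\mu-\frac12+o(1)}$. Since $\av Q\le\|G\|_2\|Q\|_2$ and $\|q(t)\|_2=t^{1/4}\|Q(\tau)\|_2$, part (a) follows.

\subsection{Growth of the Sobolev norms}

We prove (b). The first bound follows from \eqref{Qlow}, because $\av Q\le\|\nabla\omega\|_\infty$. For the second, let $m=k-1\ge2$ and
\[
g(y)=\int\omega(t,\sqrt tX,y)\,G(X)\,dX .
\]
Then
\[
|g'(0)|=\av Q,\qquad\|g\|_1\le Ct^{-\frac12}\|\omega_0\|_1,\qquad\|g^{(m)}\|_2\le Ct^{-\frac14}\|\partial_2^m\omega\|_2 .
\]
The Gagliardo--Nirenberg inequality $\|g'\|_\infty\le C\|g\|_1^{1-\alpha}\|g^{(m)}\|_2^\alpha$, with $\alpha=\frac4{2m+1}$, gives
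\[
t^{\mu-\frac12-o(1)}\le Ct^{-\frac12}\big(t^{\frac14}\|\partial_2^m\omega\|_2\big)^\alpha .
\]
This is the stated lower bound for $\|u\|_{H^k}$.

\subsection{Growth of $\|\nabla\omega\|_{L^2}$}

We prove (c). The axis has measure zero, so we must now follow the vorticity at heights $y\approx t^{-\kappa}$. Because $\kappa>\frac12$, the velocity at such heights is close to its value on the axis.

Since $u_2=0$ on the axis, the $L^2$ norm over $\{y>0\}$ of the negative part of $\omega$ does not increase. Thus $\omega\ge0$ there for all time. Fix a small $\delta\in(0,1)$ and $\sigma\in(0,1)$ with $\sigma(\kappa-\delta)>\frac12$.

\medskip
\noindent\textit{Step 1: logarithmic height.} For $y=e^z\le1$, define functions of $(\tau,X,z)$ by
\[
\Omega=\omega(t,\sqrt tX,y),\qquad v=\sqrt t\,u_1(t,\sqrt tX,y),\qquad\bar v=\frac{\sqrt t}y\int_0^yu_1(t,\sqrt tX,y')\,dy' .
\]
Then $\bar v_z=v-\bar v$ and $tu_2/y=-\bar v_X$, so \eqref{vort} becomes
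\begin{equation}\label{Omeq}
\Omega_\tau=\Omega_{XX}+\big(\tfrac X2-v\big)\Omega_X+\bar v_X\Omega_z .
\end{equation}
Let $m(\tau,z)=\av{\bar v_X}=\frac12\av{X\bar v}$. We claim that
\begin{equation}\label{close}
|v-V|+|\bar v-V|+\big|m-\tfrac12\av{XV}\big|+|m_z|+|m_{zz}|\le\epsilon(\tau,z):=C_1e^{\frac\tau2+\sigma z}.
\end{equation}
Indeed, $\omega$ is bounded in $L^1\cap L^\infty$, so $u$ is bounded in $C^\sigma$ uniformly in time. This controls the first three terms, and also $m_z=\frac12\av{X(v-\bar v)}$. Finally, $m_{zz}=\frac12\av{Xv_z}-m_z$ and $v_z=y(\partial_Xu_2-\sqrt t\,\omega)$. An integration by parts in $X$ gives $|\av{Xv_z}|\le Cy\sqrt t$, which proves the claim.

\medskip
\noindent\textit{Step 2: a moving vertical weight.} By \eqref{Fid} and Lemma~\ref{lem:burgers},
\[
\int_0^\tau\tfrac12\av{XV}\,d\tau'\ge(\kappa-\delta)\tau-C_\delta .
\]
Consider the solutions of $\dot Z=-m(\tau,Z)$ with $Z(0)\le z_*$. As long as $Z\le0$ and $\int_0^\tau\epsilon(\tau',Z)\,d\tau'\le1$, we have
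\begin{equation}\label{Z}
Z(\tau)\le z_*+C_\delta+1-(\kappa-\delta)\tau .
\end{equation}
In turn, \eqref{Z} gives $\epsilon(\tau,Z)\le C'_\delta e^{\sigma z_*}e^{-c\tau}$, with $c=\sigma(\kappa-\delta)-\frac12>0$. If $z_*$ is sufficiently negative, a continuity argument shows that \eqref{Z} holds for all $\tau\ge0$, and that
\begin{equation}\label{epssmall}
\epsilon(\tau,Z(\tau))\le\delta,\qquad\int_0^\infty\epsilon(\tau,Z(\tau))\,d\tau\le\delta .
\end{equation}

Choose $L$ with $\int_{|X|>L}G\le\delta$. By Section~\ref{sec:axis}, $\partial_2\omega(1,\cdot,0)>0$. After decreasing $z_*$, we may therefore assume that $\Omega(0,X,z)>0$ for $|X|\le L$ and $z\le z_*$. Let $\rho_0$ be a smooth probability density, positive exactly on a bounded open interval in $(-\infty,z_*)$, with $\int\rho_0'^2/\rho_0\le\delta^2$. The square of a very wide bump function will do. Let $\rho$ solve
\[
\rho_\tau=(m\rho)_z,\qquad\rho|_{\tau=0}=\rho_0 .
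\]
Thus $\rho$ is the image of $\rho_0$ under the flow $Z$. Along this flow, $J=\rho_z/\rho$ satisfies $\dot J=m_zJ+m_{zz}$. By \eqref{close} and \eqref{epssmall}, $|J|\le e^\delta(|J(0)|+\delta)$ on each trajectory. Hence
\begin{equation}\label{fisher}
\int\rho J^2\,dz\le30\,\delta^2\qquad\text{for all }\tau\ge0 .
\end{equation}

\medskip
\noindent\textit{Step 3: the logarithmic functional.} In this step $C$ depends only on $M$. Fix $T>1$, and put
\[
\ell=\log(\Omega+T^{-1}),\qquad\cL(\tau)=\int\rho\,\av\ell\,dz .
\]
The function $\Omega+T^{-1}$ also solves \eqref{Omeq}, so
\[
\ell_\tau=\ell_{XX}+\ell_X^2+(\tfrac X2-v)\ell_X+\bar v_X\ell_z .
\]
Let $w=v-\bar v+J\bar v$. Then $(\rho\bar v)_z=\rho w$ and $\rho_\tau=\rho\av{w_X}$. Integrating by parts in $X$ and $z$, we obtain
\begin{align*}
\cL'&=\int\rho\,\av{\ell_X^2+(X-v)\ell_X}\,dz-\int\rho\,\big\langle w_X(\ell-\av\ell)\big\rangle\,dz\\
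&=\int\rho\,\Big\langle\ell_X^2+(X-v+w)\ell_X-\tfrac12Xw\,(\ell-\av\ell)\Big\rangle\,dz .
\end{align*}
On the support of $\rho$, \eqref{Fid}, \eqref{close} and \eqref{epssmall} give
\[
\av{(X-v)^2}^{\frac12}\le\sqrt2+C(\delta+\|\zeta\|_2),\qquad
\av{(1+X^2)w^2}^{\frac12}\le C\delta+C|J|(1+\|\zeta\|_2).
\]
Apply the Gaussian Poincar\'e inequality $\av{(\ell-\av\ell)^2}\le2\av{\ell_X^2}$, and minimize over the value of $\av{\ell_X^2}^{1/2}$. Together with \eqref{fisher}, this yields
\begin{align}
\cL'&\ge-\frac14\int\rho\Big(\sqrt2+C(\delta+\|\zeta\|_2)+C|J|(1+\|\zeta\|_2)\Big)^2dz\notag\\
&\ge-\frac12-C\big(\delta+\|\zeta\|_2+\|\zeta\|_2^2\big).\label{Lineq}
\end{align}

\medskip
\noindent\textit{Step 4: conclusion.} At $\tau=0$, the function $\Omega$ has a positive lower bound on $[-L,L]\times\operatorname{supp}\rho_0$, while $\ell\ge-\log T$ everywhere. Thus $\cL(0)\ge-C''_\delta-\delta\log T$, with $C_\delta''$ independent of $T$. By \eqref{Lineq}, Lemma~\ref{lem:burgers} and Jensen's inequality, at time $t=T$ we have
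\[
T^{-1}+\int\rho\,\av\Omega\,dz\ge e^{\cL(\log T)}\ge T^{-\frac12-C\delta-o(1)},
\]
where $C$ depends only on $M$. On the other hand, $\omega$ vanishes on the axis, so
\[
\omega(T,x,y)\le\sqrt y\,\|\partial_2\omega(T,x,\cdot)\|_{L^2(\R)} .
\]
By \eqref{Z} and the Cauchy--Schwarz inequality in $X$,
\[
\int\rho\,\av\Omega\,dz\le C'''_\delta\,T^{-\frac{\kappa-\delta}2}\,T^{-\frac14}\|\partial_2\omega(T)\|_2 .
\]
For small $\delta$ the term $T^{-1}$ is negligible, and we obtain $\|\partial_2\omega(T)\|_2\ge T^{\frac\kappa2-\frac14-C\delta-o(1)}$. Since $\delta$ is arbitrary, (c) follows. The proof of Theorem~\ref{thm3} is complete. \qed

\subsection{Proof of Corollary \ref{cor}}

For $0<s<1$, apply Theorem~\ref{thm1} with every $k$. For $s=0$, use the formula that follows that theorem.

Let $s=1$. Let $g$ be the multiple of $e^{-1/(1-x^2)}\mathbf 1_{|x|<1}$ with integral one. It is convex near $\pm1$, so $g''\ge-Cg$. Let $h\in C_c^\infty(\R)$ be odd and equal to $\sinh y$ near $y=0$. For $M,n>0$ set
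\[
\psi(x,y)=-\frac Mn\,g(x/n)\,h(y),\qquad u_0=\nabla^\perp\psi,\qquad\omega_0=\Delta\psi .
\]
Then $\omega_0\in C_c^\infty$ is odd in $y$, and $\int_{\{y>0\}}\omega_0=\int u_{0,1}(x,0)\,dx=M$. Moreover,
\[
\partial_2\omega_0(x,0)=-\frac Mn\big(g+n^{-2}g''\big)(x/n),
\]
which is nonpositive and not identically zero when $n$ is large. So Theorem~\ref{thm3}(b) applies.

For (i), fix a large $n$ and take $M=\varepsilon$. Since $\mu(\varepsilon)>0$, the exponent $\frac14((2k-1)\mu-1)$ is positive for large $k$. For (ii), fix $M>M_*$, so that $\mu>\frac12$, and let $n\to\infty$. Each norm in (ii) is $O(n^{\sigma-1/2})$. \qed

\appendix
\section{Proofs of Lemmas \ref{lem:comp} and \ref{lem:profile}}\label{appA}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
Write $D_hf=f(x_1+h,x_2)-f(x)$ and $D_h^2=D_h+D_{-h}$. Since $\varphi$ is even with mean zero, $f_\lambda=\frac12\int\lambda\varphi(\lambda h)D_h^2f\,dh$. We also have $\sum_\lambda\lambda^{1+2s}|\varphi(\lambda h)|\le C|h|^{-1-2s}$. The inequalities of Minkowski and Cauchy--Schwarz therefore give
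\begin{equation}\label{diffs}
\sum_\lambda\lambda^{2s}\|f_\lambda\|_r^2\le C\int_\R\frac{\|D_h^2f\|_r^2}{|h|^{1+2s}}\,dh .
\end{equation}
Let $\gamma=2/r\in[\frac32,2)$, so that $f=|\phi|^{\gamma-1}\phi$. The derivative of $z\mapsto|z|^{\gamma-1}z$ is H\"older continuous of order $\gamma-1$, with a uniform constant. Hence
\[
|D_h^2f|\le C|\phi|^{\gamma-1}|D_h^2\phi|+C|D_h\phi|^\gamma+C|D_{-h}\phi|^\gamma ,
\]
and H\"older's inequality yields
\[
\|D_h^2f\|_r\le C\|\phi\|_2^{\gamma-1}\|D_h^2\phi\|_2+C\|D_h\phi\|_2^\gamma .
\]
By Plancherel's theorem,
\[
\int\frac{\|D_h^2\phi\|_2^2}{|h|^{1+2s}}\,dh\le C\|\Lambda_1^s\phi\|_2^2,\qquad
\|D_h\phi\|_2\le2\min\big(\|\phi\|_2,\ |h|^s\|\Lambda_1^s\phi\|_2\big).
\]
Because $\gamma\ge\frac32$, the second bound gives
\[
\int\frac{\|D_h\phi\|_2^{2\gamma}}{|h|^{1+2s}}\,dh\le C\|\phi\|_2^{2\gamma-2}\|\Lambda_1^s\phi\|_2^2 .
\]
Insert these estimates in \eqref{diffs}, and note that $\|\phi\|_2^{2\gamma-2}=\|f\|_r^{2-r}$.
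\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
The first identity in \eqref{Fid} is a direct computation, and the second follows from $\Theta''=-\frac X2\Theta'$. Averaging the second gives
\[
\tfrac12\av{XF}=\av{F'}=\tfrac12\av{F^2}-\tfrac12\av{XF}.
\]
Hence $\av{XF}=\frac12\av{F^2}=2\kappa$, $\av{F'}=\kappa$, and $\av{(X-F)^2}=2-4\kappa+4\kappa=2$. The function $\sqrt G$ can be approximated by admissible test functions, and
\[
\cQ(\sqrt G)=\tfrac18+\tfrac18+\tfrac14-\av{F'}=\tfrac12-\kappa .
\]
Thus $\mu\ge\kappa$.

The function $F_M$ is positive, continuous and strictly increasing in $M$, and it tends to zero as $M\to0$. The same is therefore true of $\kappa$. Let $Y$ be a standard normal random variable with density $\mathsf n$, and let $H(z)=\mathsf n(z)/\int_z^\infty\mathsf n$. As $M\to\infty$, $F_M(\sqrt2z)$ increases to $\sqrt2H(z)$, so
\[
\lim_{M\to\infty}\kappa(M)=\tfrac12\,\mathbb E\,H(Y)^2 .
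\]
The function $H$ is convex on $\R$ by a theorem of Sampford \cite{Sam}. With $\alpha=\sqrt{2/\pi}$, we have $H(0)=\alpha$ and $H'(0)=\alpha^2$. Thus $H(z)\ge(\alpha+\alpha^2z)_+$, and
\[
\mathbb E\,H(Y)^2\ge\alpha^2+\alpha^4-\alpha^4\,\mathbb E\,(Y-\alpha^{-1})_+^2 .
\]
Since $z^2e^{-z/\alpha}\le4\alpha^2e^{-2}$ for $z\ge0$,
\[
\mathbb E\,(Y-\alpha^{-1})_+^2=e^{-\frac\pi4}\int_0^\infty z^2e^{-z/\alpha}\,\mathsf n(z)\,dz\le\frac4\pi\,e^{-2-\frac\pi4}<0.08 .
\]
We conclude that $\mathbb E\,H(Y)^2>\frac2\pi+0.92\cdot\frac4{\pi^2}>1.009$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CG} C. Cao and Y. Guo, On the two-dimensional Navier--Stokes equations with horizontal viscosity, arXiv:2507.02775.

\bibitem{CZ} X. Chen and Z. Zhang, Double exponential growth for the Euler equation on the whole plane, arXiv:2611.11705.

\bibitem{CJ} K. Choi and I.-J. Jeong, Infinite growth in vorticity gradient of compactly supported planar vorticity near Lamb dipole, \emph{Nonlinear Anal. Real World Appl.} 65 (2022), 103470.

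\bibitem{dPMW} M. del Pino, M. Musso and J. Wei, Sadovskii dipoles and arbitrarily fast vorticity gradient growth, arXiv:2612.46662.

\bibitem{DWXZ} B. Dong, J. Wu, X. Xu and N. Zhu, Stability and exponential decay for the 2D anisotropic Navier--Stokes equations with horizontal dissipation, \emph{J. Math. Fluid Mech.} 23 (2021), 100.

\bibitem{EE} W. E and B. Engquist, Blowup of solutions of the unsteady Prandtl's equation, \emph{Comm. Pure Appl. Math.} 50 (1997), 1287--1293.

\bibitem{Hopf} E. Hopf, The partial differential equation $u_t+uu_x=\mu u_{xx}$, \emph{Comm. Pure Appl. Math.} 3 (1950), 201--230.

\bibitem{JYZ} I.-J. Jeong, Y. Yao and T. Zhou, Superlinear gradient growth for 2D Euler equation without boundary, arXiv:2507.15739.

\bibitem{KS} A. Kiselev and V. \v Sver\'ak, Small scale creation for solutions of the incompressible two-dimensional Euler equation, \emph{Ann. of Math.} 180 (2014), 1205--1220.

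\bibitem{Li} D. Li, On a frequency localized Bernstein inequality and some generalized Poincar\'e-type inequalities, \emph{Math. Res. Lett.} 20 (2013), 933--945.

\bibitem{MB} A. Majda and A. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{Nash} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958), 931--954.

\bibitem{Nir} L. Nirenberg, On elliptic partial differential equations, \emph{Ann. Scuola Norm. Sup. Pisa} 13 (1959), 115--162.

\bibitem{PZ} M. Paicu and N. Zhu, Stability for the Navier--Stokes and incompressible porous media equations with only vertical dissipation on $\R^2$, arXiv:2611.23937.

\bibitem{Sam} M. R. Sampford, Some inequalities on Mill's ratio and related functions, \emph{Ann. Math. Statist.} 24 (1953), 130--132.

\bibitem{Sch} M. E. Schonbek, Large time behaviour of solutions to the Navier--Stokes equations, \emph{Comm. Partial Differential Equations} 11 (1986), 733--763.

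\bibitem{SWZ} C. Shen, D. Wu and Y. Zhu, Global stability and decay for the 2D anisotropic Navier--Stokes equations with fractional horizontal dissipation, arXiv:2611.03224.

\bibitem{WZ} H. Wang and Z. Zhang, A frequency localized maximum principle applied to the 2D quasi-geostrophic equation, \emph{Comm. Math. Phys.} 301 (2011), 105--129.

\bibitem{WWZ} Z. Wang, J. Wu and N. Zhu, Stability and decay for the 2D anisotropic Navier--Stokes equations with fractional horizontal dissipation on $\R^2$, arXiv:2601.16110.

\end{thebibliography}

\end{document}
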